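\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Isospectral Deformations of Spherical Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Engel and Weilandt on continuous isospectral families of Alexandrov spaces which are neither orbifolds nor products. The examples are explicit deformations of a spherical join and exist in every dimension $d\ge 7$. They are distinguished by the angle between two planes in $\R^4$.
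\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of a compact Alexandrov space has discrete spectrum (\cite{KMS}), so one may ask how far such a space can be deformed without changing its eigenvalues. For manifolds, many deformations come from Gordon's torus method (\cite{Gor,Sch}), which was extended to orbifolds in \cite{Wei}. Applying it to circle quotients of spheres, Engel and Weilandt (\cite{EW}) obtained, in each dimension $2n\ge 8$, a continuous family of isospectral, pairwise non-isometric Alexandrov spaces which are neither Riemannian orbifolds nor products. Later constructions of Sunada type use orbit spaces (\cite{AS}), as well as joins and suspensions (\cite{Tad}). They give pairs rather than families, and the spectrum is taken with respect to a push-forward measure. We prove the following statement, which contains the main theorem of \cite{EW}.

\begin{theorem*}
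In every dimension $d\ge 7$ there is a continuous family $X_t$, $t\in[0,\pi/2]$, of compact Alexandrov spaces of curvature $\ge 1/2$ which are isospectral and pairwise non-isometric. No $X_t$ is isometric to a Riemannian orbifold or to a product of two non-trivial Alexandrov spaces.
\end{theorem*}

The proof in \cite{EW} takes from \cite{Sch} the existence of isospectral, inequivalent, generic maps $\R^2\to\mathfrak{su}(m)$. Its non-isometry argument uses the Lie group of isometries, curvature forms of torus bundles and computations from \cite{Wei}. Suspending the isospectral spheres of \cite{Sch} would depend on the same kind of work. None of it is needed here. We replace the matrices by four vectors in $\R^4$, and we deform a join only away from its two singular strata. The strata then force every isometry to be linear on $\R^4$, and non-isometry can be read off from the formula for the metric.

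Three ideas are borrowed. The isospectrality argument is Sch\"uth's version of the torus method (\cite[Theorem 1.6]{Sch}), which we prove in the case needed. Confining the deformation by a cut-off function also goes back to \cite{Sch}, and positive curvature is already used to exclude products in \cite{EW}. Apart from textbook material, we quote only the basic properties of joins and the definition and discreteness of the spectrum.

\begin{remark*}
For $d=2n\ge 8$ the $X_t$ can be chosen homeomorphic to $S^3*\CP^{n-2}$, the space underlying the examples in \cite{EW}. The theorem also covers the dimensions $4n-1$ of the Stiefel quotients in \cite{EW}, but we do not decide whether those particular spaces are non-isometric.
\end{remark*}

\section{Alexandrov Spaces}

An \emph{Alexandrov space of curvature $\ge K$} is a complete, locally compact length space of finite Hausdorff dimension in which, locally, the distance from a vertex of a triangle to a point of the opposite side is at least the corresponding distance in the comparison triangle of constant curvature $K$ (\cite{BBI,BGP}). On a Riemannian manifold this local condition is equivalent to sectional curvature $\ge K$. A point is \emph{regular} if its tangent cone is Euclidean, and \emph{singular} otherwise.

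Let $S$ be the unit sphere in $\R^4$ with the metric $\frac14|dx|^2$. It has curvature $4$ and diameter $\pi/2$. Fix a closed connected Riemannian manifold $(N,h)$ such that
\begin{itemize}
\item $N$ has sectional curvature $\ge1$ and diameter $<\pi/2$;
\item the torus $T=\R^2/2\pi\Z^2$ acts isometrically on $N$, and its two generating vector fields $Z_1,Z_2$ are linearly independent at some point.
\end{itemize}
For example, $N$ may be the $k$-sphere of radius $1/3$ in $\C^2\times\R^{k-3}$, $k\ge3$, with $T$ rotating the two complex coordinates. It may also be $\CP^k$, $k\ge2$, with a small multiple of the Fubini--Study metric and $T$ rotating two homogeneous coordinates.

The \emph{spherical join} $S*N$ is obtained from $[0,\pi/2]\times S\times N$ by collapsing the factor $N$ at $s=0$ and the factor $S$ at $s=\pi/2$. Its metric is defined by the identity $C(S*N)=C(S)\times C(N)$ of Euclidean cones. As a set, it is the disjoint union of $S$, $N$ and
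\[M:=(0,\pi/2)\times S\times N,\]
whose points we write as $(s,x,y)$. The following facts are standard (see \cite[\S4]{BGP} and \cite{GM}, and \cite[\S10.2]{BBI} for cones and products).

\begin{proposition}\label{prop:join}
\begin{enumerate}[(i)]
\item $S*N$ is a compact Alexandrov space of curvature $\ge1$ and dimension $\dim N+4$, in which $S$ and $N$ are isometrically embedded.
\item $S*N$ is the metric completion of $M$ with the Riemannian metric
\[g:=ds^2+\tfrac14\cos^2\!s\,|dx|^2+\sin^2\!s\;h.\]
\item Its tangent cone is $\R^3\times C(N)$ at points of $S$, and $\R^{\dim N}\times C(S)$ at points of $N$.
\end{enumerate}
\end{proposition}

Since $S$ and $N$ have diameter $<\pi$, the cones in (iii) contain rays which do not extend to lines. Hence the singular set of $S*N$ is exactly $S\sqcup N$.

\begin{lemma}\label{lem:perturb}
Let $g'$ be a smooth Riemannian metric on $M$ which equals $g$ outside a compact set and has sectional curvature $\ge1/2$. Then the completion $X$ of $(M,g')$ is an Alexandrov space of curvature $\ge1/2$, bi-Lipschitz homeomorphic to $S*N$, with singular set $S\sqcup N$. It is isometric neither to a Riemannian orbifold nor to a product of non-trivial Alexandrov spaces.
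\end{lemma}

\begin{proof}
The identity of $M$ extends to a bi-Lipschitz homeomorphism $S*N\to X$, which is a local isometry near $S\sqcup N$. This gives the first assertion, because the curvature condition is local.

By the warped product formula, a plane tangent to the factor $S$ has $g$-curvature $(4-\sin^2s)/\cos^2s$. Letting $s\to\pi/2$, we see that the curvature of $g'$ is unbounded on every dense open subset of $M$. A compact Riemannian orbifold, however, has a dense open subset which is a Riemannian manifold of bounded curvature. So $X$ is not an orbifold.

In a non-trivial product, two shortest paths, one in each factor, span an isometrically embedded Euclidean rectangle. The medians of a small equilateral triangle in this rectangle are shorter than those of its spherical comparison triangle. This is impossible in curvature $\ge1/2$.
\end{proof}

\section{The Laplacian}

We use the Laplacian of \cite{KMS}, as does \cite{EW}. For $X$ as in Lemma \ref{lem:perturb} we have $X^\reg=M$. The Sobolev space $H^1(X)$ therefore consists of the complex-valued $L^2$-functions on $(M,g')$ with weak differential in $L^2$, and the Laplacian is the self-adjoint operator associated with the energy
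\[\E(f)=\int_M|df|_{g'}^2\,\dvol_{g'},\qquad f\in H^1(X).\]
By \cite{KMS} its spectrum is a sequence $\lambda_0\le\lambda_1\le\ldots\to\infty$ of eigenvalues, listed with multiplicity. The min-max principle reads
\begin{equation}\label{eq:minmax}
\lambda_j=\inf_{\substack{U\subset H^1(X)\\ \dim U=j+1}}\ \sup_{f\in U\setminus\{0\}}\frac{\E(f)}{\|f\|_{L^2}^2}.
\end{equation}
Two spaces are \emph{isospectral} if all their $\lambda_j$ agree.

\section{The Torus Method on Joins}

Let $v=(v_1,v_2)$ be a pair of smooth, compactly supported maps $(0,\pi/2)\to\R^4$. Write a tangent vector of $M$ at $(s,x,y)$ as $(\sigma,u,Y)$, where $\sigma\in\R$, $u\in x^\perp\subset\R^4$ and $Y\in T_yN$. Define a Riemannian metric $g_v$ on $M$ by
\begin{equation}\label{eq:metric}
|(\sigma,u,Y)|_{g_v}^2=\sigma^2+\tfrac14\cos^2\!s\,|u|^2+\sin^2\!s\,\Bigl|Y+\sum_{k=1}^2\langle v_k(s),u\rangle Z_k(y)\Bigr|_h^2.
\end{equation}
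It is $T$-invariant and equals $g$ outside a compact set. Call $v$ \emph{small} if $g_v$ has sectional curvature $\ge1/2$. In that case Lemma \ref{lem:perturb} applies to the completion $X_v$ of $(M,g_v)$, whose energy we denote by $\E_v$. For $\mu\in\R^2$ put $\mu\cdot v:=\mu_1v_1+\mu_2v_2$.

The next theorem adapts \cite[Theorem 1.6]{Sch}.

\begin{theorem}\label{thm:torus}
Let $v,v'$ be small. Suppose that for every $\mu\in\Z^2$ there is $A_\mu\in O(4)$ such that $A_\mu(\mu\cdot v(s))=\mu\cdot v'(s)$ for all $s$. Then $X_v$ and $X_{v'}$ are isospectral.
\end{theorem}

\begin{proof}
Consider the endomorphism $L=\sum_k\langle v_k,dx\rangle\otimes Z_k$ of $TM$, so that $|V|_{g_v}=|V+LV|_g$. As $L^2=0$, the map $\Id+L$ has determinant $1$ and inverse $\Id-L$. Thus
\[\dvol_{g_v}=\dvol_g,\qquad |df|_{g_v}=\Bigl|df-\sum_k(Z_kf)\langle v_k,dx\rangle\Bigr|_g,\]
and likewise for $v'$. In particular, $X_v$ and $X_{v'}$ have the same $L^2$-norm and the same Sobolev space $H$, with equivalent $H^1$-norms.

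Since $T$ acts isometrically for both metrics, $H$ is the Hilbert sum of the weight spaces
\[H_\mu=\{f\in H;~Z_1f=i\mu_1f,\ Z_2f=i\mu_2f\},\qquad\mu\in\Z^2,\]
and these are mutually orthogonal for the $L^2$-product, for $\E_v$ and for $\E_{v'}$. For $f\in H_\mu$ we have
\[\E_v(f)=\int_M\bigl|df-if\langle\mu\cdot v,dx\rangle\bigr|_g^2\,\dvol_g.\]
The map $\Phi_\mu(s,x,y)=(s,A_\mu x,y)$ is an isometry of $g$, commutes with $T$, and pulls $\langle\mu\cdot v',dx\rangle$ back to $\langle\mu\cdot v,dx\rangle$. Hence $f\mapsto f\circ\Phi_\mu$ is a linear bijection of $H_\mu$ which preserves the $L^2$-norm and satisfies $\E_v(f\circ\Phi_\mu)=\E_{v'}(f)$. The direct sum of these maps is a linear bijection of $H$ with the same two properties. Now apply \eqref{eq:minmax}.
\end{proof}

\section{Examples}\label{sec:examples}

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$. For $t\in[0,\pi/2]$ consider the orthonormal vectors
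\[w_1^t=\cos t\,e_2+\sin t\,e_3,\qquad w_2^t=-\cos t\,e_1+\sin t\,e_4.\]
Choose two non-zero smooth functions $\alpha,\beta\colon(0,\pi/2)\to\R$ with disjoint compact supports, and set
\begin{equation}\label{eq:family}
v_k^t(s):=\varepsilon\bigl(\alpha(s)\,e_k+\beta(s)\,w_k^t\bigr),\qquad k=1,2.
\end{equation}
The metrics $g_{v^t}$ equal $g$ outside a fixed compact set. On that set they tend to $g$ in $C^2$ as $\varepsilon\to0$, uniformly in $t$. Since $g$ has sectional curvature $\ge1$, we can fix $\varepsilon>0$ such that every $v^t$ is small. Define
\[X_t:=X_{v^t}.\]
The metrics depend smoothly on $t$, so the bi-Lipschitz constant of the identity $X_t\to X_{t'}$ tends to $1$ as $t'\to t$. The family is thus continuous in the Lipschitz topology, and hence in the Gromov--Hausdorff topology.

\begin{proposition}\label{prop:isospectral}
The spaces $X_t$ are isospectral.
\end{proposition}

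\begin{proof}
For every $\mu\in\R^2$ and every $t$, the two vectors
\begin{equation}\label{eq:vectors}
\begin{aligned}
\mu_1e_1+\mu_2e_2&=(\mu_1,\ \mu_2,\ 0,\ 0),\\
\mu_1w_1^t+\mu_2w_2^t&=(-\mu_2\cos t,\ \mu_1\cos t,\ \mu_1\sin t,\ \mu_2\sin t)
\end{aligned}
\end{equation}
are orthogonal and have length $|\mu|$. Given $t$ and $t'$, there is therefore an $A_\mu\in O(4)$ which fixes the first vector and sends the second to $\mu_1w_1^{t'}+\mu_2w_2^{t'}$. By \eqref{eq:family} it sends $\mu\cdot v^t(s)$ to $\mu\cdot v^{t'}(s)$ for all $s$, so Theorem \ref{thm:torus} applies.
\end{proof}

\section{Non-isometry}

In Theorem \ref{thm:torus} the orthogonal map may depend on $\mu$. An isometry, by contrast, yields a single orthogonal map.

\begin{proposition}\label{prop:rigid}
Let $v,v'$ be small. If $X_v$ and $X_{v'}$ are isometric, then there is $A\in O(4)$ such that
\[A\bigl(\Span\{v_1(s),v_2(s)\}\bigr)=\Span\{v_1'(s),v_2'(s)\}\quad\text{for all }s\in(0,\pi/2).\]
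\end{proposition}

\begin{proof}
An isometry $F\colon X_v\to X_{v'}$ preserves the singular set $S\sqcup N$. Near this set both spaces agree locally with $S*N$, so the length metrics induced on $S$ and $N$ are the original ones. Their diameters differ. Hence $F$ restricts to an isometry $A\in O(4)$ of $S$ and an isometry $B$ of $N$.

We claim that, in both spaces, $s\mapsto(s,x,y)$ is the only shortest path from $x\in S$ to $y\in N$. By \eqref{eq:metric} this path has length $\pi/2$ and the function $s$ is $1$-Lipschitz. So the path is shortest, and along any shortest path from $x$ to $y$ the function $s$ equals arc length. The interior of such a path is then a geodesic in $M$ whose unit velocity $(\sigma,u,Y)$ has $\sigma=1$. Now \eqref{eq:metric} gives $u=0$ and $Y=0$, proving the claim. It follows that
\[F(s,x,y)=(s,Ax,By).\]

Given $s$ and $u\in\R^4$, choose $x\in S$ orthogonal to $u$. The differential of $F$ at $(s,x,y)$ preserves lengths and sends $(0,u,0)$ to $(0,Au,0)$. Thus \eqref{eq:metric} yields
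\[\Bigl|\sum_k\langle v_k(s),u\rangle Z_k(y)\Bigr|_h=\Bigl|\sum_k\langle v_k'(s),Au\rangle Z_k(By)\Bigr|_h\quad\text{for all }y\in N.\]
As $Z_1,Z_2$ are somewhere independent, the left side vanishes for all $y$ exactly when $u\perp v_1(s),v_2(s)$. The right side vanishes for all $y$ exactly when $Au\perp v_1'(s),v_2'(s)$. Taking orthogonal complements finishes the proof.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Take for $N$ the $(d-4)$-sphere of radius $1/3$. For $d=2n$ one may also take $N=\CP^{n-2}$. The spaces $X_t$ of Section \ref{sec:examples} then have dimension $d$. By Lemma \ref{lem:perturb} and Proposition \ref{prop:isospectral}, only non-isometry remains to be shown.

Put $P=\Span\{e_1,e_2\}$ and $Q_t=\Span\{w_1^t,w_2^t\}$, and suppose that $X_t$ and $X_{t'}$ are isometric. Let $A$ be given by Proposition \ref{prop:rigid}. Choosing first $s$ with $\alpha(s)\ne0$ and then $s$ with $\beta(s)\neq0$, we obtain
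\[A(P)=P,\qquad A(Q_t)=Q_{t'}.\]
By \eqref{eq:vectors}, orthogonal projection onto $P$ multiplies the length of every vector in $Q_t$ by $\cos t$. Since $A$ is orthogonal and commutes with this projection, $\cos t=\cos t'$. Hence $t=t'$.
\end{proof}

\end{document}
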